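\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MMCMP}{\textsc{Min-Makespan CMP}}
\newcommand{\MSCMP}{\textsc{Min-Sum CMP}}
\newcommand{\MECMP}{\textsc{Min-Exposure CMP}}

\title{Optimal Motion Planning for Square Robots\\ without Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider $k$ unit square robots, each confined to its own convex polygonal region, with distances measured in the $L_1$ metric. De Berg, Gudmundsson, Kramer, Rieck, and Wong (2026) showed that a schedule of minimum makespan or minimum total length can be found in $\BigO\bigl(m\,2^{2^{\BigO(k\log k)}}\bigr)$ time, where $m$ inequalities describe the regions. Their proof constructs a hyperplane arrangement in $\R^{2k}$, straightens schedules cell by cell, and searches the intersection graph of the cells.

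We prove the same theorem without any of these steps. By continuity alone, every schedule can be sampled so that, in each of $(4k)^{4k}$ steps, every pair of robots is separated in the same direction at both ends. It then suffices to guess these directions and solve a linear program. The same idea gives short proofs for minimum exposure and for rectangular grids.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Robots that share a workspace must take detours and wait for one another. Coordinated motion planning (CMP) asks how to do so at the lowest cost, usually measured by the time until all robots have arrived (\textsc{Min-Makespan}) or by the combined length of their paths (\textsc{Min-Sum}). An exact algorithm must first reduce the continuum of possible motions to finitely many cases.

The natural parameter for this reduction is the number $k$ of robots. A problem is \emph{fixed-parameter tractable} (FPT) in $k$ if it can be solved in time $\BigO^*(f(k))$ for a computable $f$, where $\BigO^*$ hides factors polynomial in the input size. De Berg, Gudmundsson, Kramer, Rieck, and Wong~\cite[Theorem~6]{BGKRW} proved that both objectives are FPT for unit squares in convex polygonal regions, with $f(k)=2^{2^{\BigO(k\log k)}}$ and linear dependence on the size of the regions. Theirs is the only proof of this result that we know of.

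\subsection{Our contributions}

In Section~\ref{sec:exact}, we give a simpler proof of this theorem, with the same generality and running time. The only external result it uses is linear programming in fixed dimension, which~\cite{BGKRW} uses as well. Table~\ref{tab:proofs} compares the two proofs.

The simplification has two sources. First, only the \emph{number of steps} in a schedule has to be $2^{\BigO(k\log k)}$. Allowing $2^{\BigO(k^2)}$ options in each step does not affect the final bound. The algorithm can therefore treat every pair of robots independently, and it never needs to know which relative positions of all $k$ robots are realizable, or which are adjacent. Second, the number of steps can be bounded by \emph{sampling} a schedule instead of repeatedly modifying it. There is then no need to show that one shortcut does not spoil another, which is where~\cite[Lemma~5]{BGKRW} relies on the way the cells of an arrangement meet.

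In Section~\ref{sec:applications}, we show that the applications in~\cite{BGKRW} to minimum exposure and to grids do not need the arrangement either. The main proof does not depend on that section.

\begin{table}[t]
\centering
\small
\caption{The ingredients of the two proofs of Theorem~\ref{thm:main}.}
\label{tab:proofs}
\medskip
\begin{tabular}{@{}lp{0.43\textwidth}p{0.33\textwidth}@{}}
\toprule
\textbf{Task} & \textbf{Proof in~\cite{BGKRW}} & \textbf{This paper}\\
\midrule
Counting & cell bound for hyperplane arrangements (cited) & ranks of $4k$ numbers\\[3pt]
Structure & straighten in each cell, and show that no new visits to other cells arise & choose sample times in one pass\\[3pt]
Preprocessing & construct the arrangement (cited,~\cite{EOS}), then its intersection graph by linear programming & none\\[3pt]
Search & all simple paths, for all start and target cells & four options per pair and step\\[3pt]
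Optimization & linear programming (cited,~\cite{CM}) & the same\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related work}

We discuss only the closest results; see~\cite{AH} for a broader view. Eiben, Ganian, and Kanj~\cite{EGK} proved that both objectives are FPT on rectangular grids by bounding the number of turns in an optimal schedule. For \textsc{Min-Sum}, tractability has since been extended to discretized simple polygons~\cite{DEGK}, and continuous rectilinear motion is studied in~\cite{EKP}. Without convexity, \MMCMP{} is NP-hard even for two squares~\cite{ABHSS}.

Kanj and Parsa~\cite{KP} minimize the number of moves of rectangular robots. They classify configurations by the relative order of each pair, shortcut between the first and last occurrence of a class, and solve a linear program for each guess of relative positions. They count the classes pair by pair, which gives $5^{k(k-1)}$. De Berg et al.~\cite{BGKRW} obtain $2^{\BigO(k\log k)}$ classes from their arrangement. We keep the plan common to both papers, which is to bound the number of steps and then optimize the intermediate configurations. The use of linear interpolation for both objectives is taken from~\cite{BGKRW}.

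Our other ingredients also have precedents. Choosing one of four separating directions for each pair of vehicles and each time step goes back to the mixed-integer programs of Schouwenaars, De Moor, Feron, and How~\cite{SDFH}. Richards and Turnbull~\cite{RT} prevent collisions between samples by imposing the chosen constraint at adjacent time steps. Our proof shows that a program of this kind, with variable step durations, is exact once it has $(4k)^{4k}$ steps. Encoding the pairwise relations of rectangles by a few orderings is standard in floorplanning~\cite{MFNK,SV}. Finally, jumping to the last occurrence of a state is the usual way to erase loops from a walk, and~\cite[Section~5.2]{BGKRW} applies it to grid schedules. Lemma~\ref{lem:sampling} is a continuous-time version of that argument.

\section{Preliminaries}
\label{sec:preliminaries}

We use the model of~\cite{BGKRW}. Write $[n]=\{1,\ldots,n\}$. A point $p\in\R^2$ has coordinates $x(p)$ and $y(p)$, and norm $\norm{p}=|x(p)|+|y(p)|$.

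\paragraph{Configurations.}
The robots $R_1,\ldots,R_k$, with $k\geq 2$, are axis-parallel unit squares. A \emph{configuration} $P=(p_1,\ldots,p_k)\in\R^{2k}$ lists their centers. It is \emph{feasible} if no two squares share an interior point. Equivalently, every pair $\{i,j\}$ satisfies at least one of its four \emph{separation inequalities}
\[
x(p_i)+1\leq x(p_j),\quad x(p_j)+1\leq x(p_i),\quad
y(p_i)+1\leq y(p_j),\quad y(p_j)+1\leq y(p_i).
\]

\paragraph{Schedules.}
A \emph{schedule} is a map $M=(m_1,\ldots,m_k)\colon[0,T]\to\R^{2k}$ in which each $m_i$ traces a polygonal chain and obeys the speed limit $\norm{m_i(t)-m_i(s)}\leq|t-s|$. It is \emph{feasible} if every $M(t)$ is. Its \emph{makespan} is $T$, and its \emph{total length} is the sum of the $L_1$-lengths of the curves $m_i$.

\paragraph{Problem statement.}
We are given regions $S_1,\ldots,S_k\subseteq\R^2$, each an intersection of closed half-planes, and feasible configurations $A$ and $B$ in $\mathcal{S}=S_1\times\cdots\times S_k$. Among the feasible schedules from $A$ to $B$ that stay in $\mathcal{S}$, \MMCMP{} asks for one of minimum makespan and \MSCMP{} for one of minimum total length. If there is no such schedule, this must be reported. We write $m$ for the total number of half-planes, and read it as $1$ in running times if there are none.

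\paragraph{Computational model.}
As in~\cite{BGKRW}, we work on the real RAM and use the following result.

\begin{theorem}[Chazelle and Matou\v{s}ek~\cite{CM}]
\label{thm:lp}
There is a deterministic algorithm that solves any linear program with $d$ variables and $n$ constraints in $d^{\BigO(d)}\,n$ time.
\end{theorem}

\section{Exact algorithms by sampling}
\label{sec:exact}

Call two configurations \emph{compatible} if every pair of robots has a separation inequality that holds in both. We first sample an arbitrary schedule so that consecutive samples are compatible, and then optimize over all such sequences. Throughout, let
\[
N=(4k)^{4k}=2^{\BigO(k\log k)}.
\]

\subsection{Finding compatible samples}

The \emph{pattern} of a configuration is the set of separation inequalities that it satisfies.

\begin{observation}
\label{obs:patterns}
There are at most $N$ patterns.
\end{observation}

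\begin{proof}
List the $4k$ numbers $x(p_i)$, $x(p_i)+1$, $y(p_i)$, $y(p_i)+1$ for $i\in[k]$, and let the rank of an entry be the number of strictly smaller entries. A separation inequality compares two entries, so the ranks determine the pattern. Each of the $4k$ ranks lies in $\{0,\ldots,4k-1\}$.
\end{proof}

\begin{lemma}
\label{lem:sampling}
For every feasible schedule $M$ over $[0,T]$, there are times $0=t_0\leq\cdots\leq t_N=T$ such that $M(t_{u-1})$ and $M(t_u)$ are compatible for all $u\in[N]$.
\end{lemma}

\begin{proof}
Suppose that $t_{u-1}<T$ has been chosen. As there are finitely many patterns, some pattern $\pi_u$ occurs at a sequence of times that strictly decreases to $t_{u-1}$. Let $t_u>t_{u-1}$ be the supremum of all times at which $\pi_u$ occurs. Since $M$ is continuous and the inequalities in $\pi_u$ are non-strict, they all hold at both $t_{u-1}$ and $t_u$. They include one for every pair of robots, because $M$ is feasible. Hence $M(t_{u-1})$ and $M(t_u)$ are compatible.

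The pattern $\pi_u$ does not occur after $t_u$, so it is never chosen again. By Observation~\ref{obs:patterns}, we reach $T$ within $N$ steps. Set all remaining times to $T$, noting that $M(T)$ is compatible with itself.
\end{proof}

\subsection{Computing optimal samples}

We can now prove the theorem of de Berg et al.

\begin{theorem}
\label{thm:main}
For $k$ unit square robots confined to convex polygonal regions $S_1,\ldots,S_k$, bounded or not, that are given by a total of $m$ inequalities, \MMCMP{} and \MSCMP{} can be solved in $\BigO\bigl(m\,2^{2^{\BigO(k\log k)}}\bigr)$ time.
\end{theorem}

\begin{proof}
Consider the following program, whose variables are times $t_u$, configurations $P_u=(p_{u,1},\ldots,p_{u,k})$, and lengths $\lambda_{u,i}$. Minimize $t_N$ for \textsc{Min-Makespan}, or $\sum_{u,i}\lambda_{u,i}$ for \textsc{Min-Sum}, subject to
\begin{align}
&t_0=0,\quad P_0=A,\quad P_N=B,\quad P_0,\ldots,P_N\in\mathcal{S}, \label{eq:ends}\\
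&\norm{p_{u,i}-p_{u-1,i}}\leq\lambda_{u,i}\leq t_u-t_{u-1} &&\text{for } u\in[N],\ i\in[k], \label{eq:speed}\\
&P_{u-1}\text{ and }P_u\text{ are compatible} &&\text{for } u\in[N]. \label{eq:compatible}
\end{align}

\emph{Every schedule gives a solution of no greater cost.}
Given a feasible schedule $M$ from $A$ to $B$ in $\mathcal{S}$, take the times from Lemma~\ref{lem:sampling}, and set $P_u=M(t_u)$ and $\lambda_{u,i}=\norm{p_{u,i}-p_{u-1,i}}$. Then \eqref{eq:ends} and \eqref{eq:compatible} hold, and \eqref{eq:speed} follows from the speed limit. The makespan of $M$ is $t_N$, and its total length is at least $\sum_{u,i}\lambda_{u,i}$ by the triangle inequality.

\emph{Every solution gives a schedule of no greater cost.}
Interpolate linearly from $P_{u-1}$ to $P_u$ during $[t_{u-1},t_u]$. By~\eqref{eq:speed}, this obeys the speed limit, and $P_{u-1}=P_u$ if the interval is a single point. A linear inequality that holds at both ends of a segment holds along all of it. So the schedule stays in $\mathcal{S}$ by~\eqref{eq:ends} and is feasible by~\eqref{eq:compatible}. Its makespan is $t_N$, and its total length is at most $\sum_{u,i}\lambda_{u,i}$.

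\emph{Solving the program.}
Constraints \eqref{eq:ends} and \eqref{eq:speed} are linear, since $\norm{p}\leq\lambda$ stands for the four inequalities $\pm x(p)\pm y(p)\leq\lambda$. For~\eqref{eq:compatible}, try all ways to pick one separation inequality for each step $u$ and each pair of robots, and impose it on both $P_{u-1}$ and $P_u$. This gives $4^{\binom{k}{2}N}$ linear programs, each with $\BigO(kN)$ variables and $\BigO((m+k^2)N)$ constraints. The objective is non-negative, so each feasible program attains its minimum. We return the schedule of the best solution, or report that no schedule exists if all programs are infeasible. By Theorem~\ref{thm:lp}, the total time is
\[
4^{\binom{k}{2}N}\cdot(kN)^{\BigO(kN)}\cdot(m+k^2)N
\;\leq\; m\,2^{\BigO(k^2N\log N)}
\;=\; m\,2^{2^{\BigO(k\log k)}}. \qedhere
\]
\end{proof}

The proof uses only that the constraints in~\eqref{eq:ends} are linear. Replacing $P_0=A$ and $P_N=B$ by $P_0\in\mathcal{A}$ and $P_N\in\mathcal{B}$ therefore gives the version with free endpoints, which is also in~\cite{BGKRW}.

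\begin{corollary}
\label{cor:free}
Let $\mathcal{A},\mathcal{B},\mathcal{S}\subseteq\R^{2k}$ be closed convex polyhedra given by a total of $m$ inequalities. For either objective, in $\BigO\bigl(m\,2^{2^{\BigO(k\log k)}}\bigr)$ time we can find an optimal feasible schedule in $\mathcal{S}$ that starts in $\mathcal{A}$ and ends in $\mathcal{B}$, or report that there is none.
\end{corollary}

\section{Further applications of sampling}
\label{sec:applications}

\subsection{Minimum exposure}

In \MECMP~\cite[Section~4]{BGKRW}, the robots may use the whole plane, parts of which provide cover. We take the cover in the form to which~\cite{BGKRW} converts it: a set of $\BigO(n)$ closed, possibly degenerate triangles. A feasible configuration is \emph{covered} if every center lies in one of the triangles. The goal is a feasible schedule from $A$ to $B$ of minimum \emph{exposure}, which is the total time spent in configurations that are not covered.

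As in~\cite{BGKRW}, we reduce this to a shortest path problem on convex sets of covered configurations. Here too, the pairs of robots can be treated independently.

\begin{theorem}
\label{thm:exposure}
\MECMP{} can be solved in $\BigO\bigl(n^{2k}\,2^{2^{\BigO(k\log k)}}\bigr)$ time.
\end{theorem}

\begin{proof}
Picking a triangle for each robot and a separation inequality for each pair defines a closed convex polyhedron with $\BigO(k^2)$ inequalities. Call these polyhedra, together with $\{A\}$ and $\{B\}$, \emph{shelters}. There are $n^k2^{\BigO(k^2)}$ shelters, and every covered configuration lies in one. Within a shelter, linear interpolation is feasible and has zero exposure.

Form the complete graph on the shelters. The weight of an edge is the minimum makespan between its two ends, as given by Corollary~\ref{cor:free}, or $\infty$ if no schedule exists. Computing the weights and running the quadratic-time version of Dijkstra's algorithm takes the stated time. A path from $\{A\}$ to $\{B\}$ of finite weight yields a schedule whose exposure is at most that weight.

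Conversely, let $M$ be a feasible schedule from $A$ to $B$ over $[0,T]$, and set $Q_0=\{A\}$. Given $Q_u$, let $e_u$ be the last time at which $M$ is in $Q_u$. If $e_u=T$, then $B\in Q_u$, and we finish at $\{B\}$ at no cost. Otherwise, let $s_u$ be the infimum of the times in $(e_u,T]$ at which $M$ is in a shelter; $T$ is one such time. Some shelter $Q_{u+1}$ is visited at times in $(e_u,T]$ that converge to $s_u$, and it contains $M(s_u)$ because it is closed. Hence the edge $Q_uQ_{u+1}$ has weight at most $s_u-e_u$.

Since $e_{u+1}>e_u$, no shelter repeats and the process ends. Since $e_{u+1}\geq s_u$, the intervals $(e_u,s_u)$ are disjoint. At no time in these intervals is $M$ covered, so the weight of the path is at most the exposure of $M$.
\end{proof}

\subsection{Rectilinear motion and vertex robots}

The following motion is due to~\cite[Section~5.1]{BGKRW}. We check that it requires only compatibility.

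\begin{lemma}
\label{lem:rectilinear}
Let $P$ and $Q$ be compatible, and let $d\geq\max_i\norm{q_i-p_i}$. Move each robot from $p_i$ to $q_i$ by a horizontal move that starts at time $0$ and a vertical move that ends at time $d$, both at unit speed. This schedule is feasible.
\end{lemma}

\begin{proof}
By the choice of $d$, the two moves of a robot do not overlap in time. Let $\delta_i=x(q_i)-x(p_i)$ and $c_t(\delta)=\max\{-t,\min\{t,\delta\}\}$. At time $t$, robot $R_i$ has $x$-coordinate $x(p_i)+c_t(\delta_i)$. The function $c_t$ is non-decreasing and $1$-Lipschitz, so $c_t(\delta_j)-c_t(\delta_i)$ lies between $0$ and $\delta_j-\delta_i$. Thus every difference of two $x$-coordinates stays between its values in $P$ and $Q$. Reversing time gives the same for $y$. Every separation inequality common to $P$ and $Q$ therefore holds throughout.
\end{proof}

Robot $R_i$ travels distance $\norm{q_i-p_i}$ inside the bounding box of $p_i$ and $q_i$. If all $S_i$ are axis-parallel rectangles, this motion can thus replace linear interpolation in Theorem~\ref{thm:main}.

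In the grid model~\cite{EGK}, robots occupy distinct vertices of a rectangular integer grid. In each unit of time, every robot waits or moves to a neighboring vertex, and no two robots may swap positions. For integer points, being distinct is the same as forming a feasible configuration. We use that an integer linear program with $d$ variables and encoding length $L$ can be solved in $d^{\BigO(d)}L^{\BigO(1)}$ time~\cite{Kannan}.

\begin{theorem}
\label{thm:grid}
On rectangular grids, \MMCMP{} and \MSCMP{} can be solved in $\BigO^*\bigl(2^{2^{\BigO(k\log k)}}\bigr)$ time.
\end{theorem}

\begin{proof}
Use the program \eqref{eq:ends}--\eqref{eq:compatible} with integer variables, with $2N-1$ steps in place of $N$, and with the rectangle of the grid as every $S_i$. For even $u$, replace~\eqref{eq:compatible} by
\[
t_u-t_{u-1}\leq 1\qquad\text{and}\qquad (p_{u,i},p_{u,j})\neq(p_{u-1,j},p_{u-1,i})\quad\text{for all } i<j.
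\]
Over the integers, the last condition is a choice among eight linear inequalities for each pair. We thus solve $2^{\BigO(k^2N)}$ integer linear programs with $\BigO(kN)$ variables, which takes the stated time.

In a solution, every $P_u$ is an end of an odd step and hence feasible. So each even step is empty or a legal grid step. Fill in the odd steps by Lemma~\ref{lem:rectilinear}. That motion has the robots on vertices at integer times, and it has no swaps, as a swap would cause a collision in the middle of an edge. This gives a grid schedule of no greater cost.

Conversely, let $M$ be a grid schedule of makespan $T$, and set $t_0=0$. For odd $u$, let $t_u$ be the last integer time with the pattern of $M(t_{u-1})$. For even $u$, let $t_u=\min\{t_{u-1}+1,T\}$. Then $t_{2N-1}=T$, since otherwise the times $t_0,t_2,\ldots,t_{2N-2},T$ would have $N+1$ distinct patterns. As in Theorem~\ref{thm:main}, the samples $P_u=M(t_u)$ give a solution of no greater cost.
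\end{proof}

\section{Conclusion}

We showed that optimal schedules for squares in convex regions can be found without constructing a subdivision of the configuration space. Ranks bound the number of patterns, continuity turns this into a bound on the number of steps, and linear programming does the rest.

The count by ranks relies on the robots sharing their edge directions. It does not cover the remark in~\cite[Section~5.3]{BGKRW} on convex robots with unrelated edge directions, for which the cell bound for arrangements remains the natural tool. In our algorithm, the running time is $m\,2^{\BigO(k^2N\log N)}$ for any number $N\geq2$ of steps that suffices for an optimal solution. It would be interesting to know whether polynomially many steps suffice in the unrestricted plane, as the same algorithm would then run in singly exponential time.

\end{document}
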